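\documentclass[twocolumn,prl]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{A continuous phonon laser in ultra-cold matter: existence and exact saturation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the wave kinetic equation of a pumped ultra-cold gas has continuous phonon laser solutions. A nonlinear travelling wave exists whenever the uniform gas is unstable and no mode is exactly marginal, for any pump strength and any atom recoil. For a weak and broad pumped beam we derive the saturation level, with no expansion in the ratios of the bounce, recoil and relaxation frequencies. The saturated gain obeys a minimum principle, which shows that it is below the linear gain at every amplitude. We evaluate it exactly as a sum of positive multi-phonon terms. For slow relaxation the sum involves only the discriminant of the Mathieu equation, at one point in each band gap.
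\end{abstract}

\maketitle

Phonon laser action has been observed with a single trapped ion \cite{vahala}. Mendon\c{c}a, Brodin, Marklund and Ter\c{c}as \cite{source} proposed a collective version, based on the Coulomb-like force between atoms in a magneto-optical trap \cite{walker} and on the plasma-acoustic waves that this force supports \cite{kaiser}. A blue-detuned laser creates a beam of fast atoms, which amplifies the waves by inverse Landau damping. Saturation was described in Ref.~\cite{source} by the quasi-linear equations $\dot z=-azy$ and $\dot y=(z-\bar\nu)y$, for the inversion $z$ and the intensity $y$. These imply $d(z+ay)/d\tau=-a\bar\nu y$, so that $\int y\,d\tau$ is finite. They describe a single pulse, and leave open the existence and the level of continuous emission.

Related problems have been studied in plasmas and in conductors. The classical response to a given wave follows from integration along pendulum orbits \cite{galperin}. The classical saturation level is known for strong trapping \cite{bb} and near threshold \cite{bbp}, and approximate time-dependent solutions are available in both regimes \cite{duarte,far}. In the quantum case, Brodin, Zamanian and Mendon\c{c}a \cite{brodin} derived a collisionless single-wave hierarchy and integrated it numerically. Multi-plasmon damping was studied in Ref.~\cite{multi}, and by Haas, Mendon\c{c}a and Ter\c{c}as \cite{haas}, who approximated the Mathieu functions by first-order Volkov states.

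Here we treat the pumped quantum problem without a quasi-linear closure. We first prove that linear instability leads to the existence of an exact travelling wave. For a weak beam, we then derive the equation for its amplitude from the complete kinetic system. Finally we solve the resulting hierarchy at all amplitudes, in two ways. The first excludes steady emission below the linear threshold, and the second gives the saturation level in terms of Floquet solutions.

We use the one-dimensional model of Ref.~\cite{source}, with spatial period $2\pi/k$, in units where $\hbar=M=k=1$. Frequencies are thus measured in $\hbar k^2/M$, where $M$ is the atomic mass. The Wigner function $W(x,u,t)$, normalized to unit mean density, and the collective potential $V=\sum_{l\ne0}V_le^{ilx}$ obey
\begin{gather}
\partial_tW+u\,\partial_xW+\Theta W=-\nu\,[W-F(u)],\label{kin}\\
-\partial_x^2V=\omega_p^2(n-1),\qquad n=\int W\,du,\label{poisson}\\
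\Theta W=i\sum_lV_le^{ilx}\left[W(u-\tfrac l2)-W(u+\tfrac l2)\right].\nonumber
\end{gather}
Here $\omega_p$ is the plasma frequency and $\nu>0$. Our one change to the model is to treat the pump as a source, as in Ref.~\cite{bb}. The cooling beams return atoms to a cold distribution at one rate, and the pump transfers them to a fast distribution at another. Then $\nu$ is the sum of the two rates, and $F$ is the weighted mean of the two distributions. For now, $F$ is any square integrable probability density.

Continuous emission corresponds to a solution with $V\ne0$ that is stationary in a frame moving at some velocity $c$. In that frame we put $p=u-c$ and $F_c(p)=F(p+c)$, and Eq.~(\ref{kin}) becomes
\begin{equation}
(\nu+\mathcal L)W=\nu F_c,\qquad \mathcal L=p\,\partial_x+\Theta .
\label{steady}
\end{equation}
A subscript $m$ will denote the $m$th Fourier coefficient in $x$. We use the norms $\|f\|^2=\sum_m\int|f_m|^2dp$, $|V|_0=\sum|V_m|$ and $|V|_1=\sum|mV_m|$. Both terms of $\mathcal L$ are skew-adjoint, and $\|\Theta\|\le2|V|_0$. Hence $\|(\nu+\mathcal L)^{-1}\|\le1/\nu$, and Eq.~(\ref{steady}) determines $W$ from $V$ and $c$.

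This $W$ is a physical state. To see it, form the matrices $\rho_{jl}(q)=W_{j-l}(q+\frac{j+l}2)$, for $0\le q<1$. On them $\mathcal L$ acts as $i[H_q,\cdot\,]$, where $H_q$ is the Hamiltonian $-\frac12\partial_x^2+V$ on the plane waves $e^{i(q+j)x}$. Therefore
\[
\rho(q)=\nu\int_0^\infty e^{-\nu t}e^{-iH_qt}F_c\,e^{iH_qt}\,dt
\]
is positive, with $\int\mathrm{Tr}\,\rho\,dq=1$. In particular, $|n_m|\le1$.

We separate the linear response by writing $W=F_c+f^{(1)}+r$, with
\begin{equation}
f^{(1)}_m=V_m\,\frac{F_c(p+m/2)-F_c(p-m/2)}{mp-i\nu}.
\label{f1}
\end{equation}
The remainder obeys $(\nu+\mathcal L)r=-\Theta f^{(1)}$. Thus $\|r\|\le\|\Theta f^{(1)}\|/\nu$ and $r_m=-[\Theta(f^{(1)}+r)]_m/(\nu+imp)$. By the Schwarz inequality, the nonlinear density $N_m=\int r_m\,dp$ satisfies, for $m\neq0$,
\begin{equation}
|N_m|\le\sqrt{\frac{\pi}{\nu|m|}}\left(1+\frac{2|V|_0}{\nu}\right)\|\Theta f^{(1)}\|.
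\label{Nbound}
\end{equation}
The Poisson equation now reads, for $m\ge1$,
\begin{equation}
\Phi_m\equiv V_m-\frac{\omega_p^2n_m}{m^2}=\epsilon_m(c)V_m-\frac{\omega_p^2N_m}{m^2}=0,
\label{Phi}
\end{equation}
where $\epsilon_m(c)=D_m(mc+i\nu)$, and
\begin{equation}
D_m(\omega)=1-\omega_p^2\int\frac{F(u)\,du}{(\omega-mu)^2-m^4/4}
\end{equation}
is the usual quantum dielectric function. Relaxation lowers every linear growth rate by $\nu$. The number $Z_m$ of growing modes with wavenumber $m$ is therefore the number of zeros of $D_m$ with $\mathrm{Im}\,\omega>\nu$.

Our first result is the following. \emph{If some $Z_m$ is positive, and no $D_m$ vanishes on the line $\mathrm{Im}\,\omega=\nu$, then Eqs.~(\ref{kin}) and (\ref{poisson}) have a travelling wave solution with $V\ne0$.} The second condition excludes only isolated values of $\nu$.

To prove this, we note that $n_m=-\int(\Theta W)_m\,dp/(\nu+imp)$. By Eq.~(\ref{steady}), this is the scalar product of $F_c$ with a square integrable function that depends continuously on $V$ and not on $c$. Since $F_c$ tends weakly to zero as $|c|\to\infty$, so does $n_m$. We can therefore close the $c$ axis into a circle, with angle $\tau$, and $\Phi$ remains continuous, with $\Phi=V$ at $c=\infty$. By the argument principle, $\epsilon_m$ winds $Z_m$ times around the origin on this circle. Equation~(\ref{f1}) gives $\epsilon_m=1+O(m^{-5/2})$ uniformly in $c$, so that $\inf_{m,c}|\epsilon_m|>0$.

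Let us retain the first $L$ components of $V$ and $\Phi$, with $L$ large enough to include a growing mode. For small $V$, Eq.~(\ref{Nbound}) gives $N_m=O(|V|_0^2)$, uniformly in $m$ and $c$. On a small sphere $|V|_0=R_0$, with $R_0$ independent of $L$, the linear interpolation between $\Phi$ and $(\epsilon_mV_m)$ thus has no zero. On a sphere $|V|_0=R_1>\pi^2\omega_p^2/3$, the same holds between $\Phi$ and $V$, because $|n_m|\le1$. Suppose that $\Phi$ has no zero between the two spheres. After normalization, the map $(e^{iZ_m\tau}V_m)$ could then be deformed into $V$ through maps $S^{2L-1}\times S^1\to S^{2L-1}$ which commute with the translations $V_m\to e^{im\theta}V_m$. The deformation can be taken smooth.

Such a deformation is impossible. This is the standard obstruction of equivariant degree theory \cite{ize}, and it can be checked directly. On the unit sphere take the invariant form
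\[
\alpha=\frac{\mathrm{Im}\sum\bar V_m\,dV_m}{\sum m|V_m|^2},
\]
and let $\beta$ be its pull-back by the deformation. The generator $\xi$ of translations has $\alpha(\xi)=\beta(\xi)=1$, and it annihilates $d\alpha$ and $d\beta$. Define
\[
\Omega=\alpha\wedge\beta\wedge\sum_{j=0}^{L-1}(d\alpha)^j\wedge(d\beta)^{L-1-j}.
\]
The contraction of $d\Omega$ with $\xi$ is $(d\alpha)^L-(d\beta)^L$, which vanishes because the sphere has dimension $2L-1$. As $d\Omega$ has top degree on $S^{2L-1}\times S^1\times[0,1]$, it is zero. So $\int\Omega$ is the same at both ends of the deformation. For the map $V$ it vanishes. For the other map, $\beta=\alpha+\zeta\,d\tau$ with $\zeta=\sum Z_m|V_m|^2/\sum m|V_m|^2$, and
\[
\int\Omega=\pm2\pi L\int\zeta\,\alpha\wedge(d\alpha)^{L-1}\ne0,
\]
since $\alpha\wedge(d\alpha)^{L-1}$ is a volume form and all $Z_m\ge0$.

Every truncated system therefore has a solution with $|V|_0\ge R_0$ and $|V_m|\le\omega_p^2/m^2$. As $L\to\infty$, a subsequence converges in $|\cdot|_0$, and in $c$ on the circle, to a nonzero solution of Eq.~(\ref{Phi}). Its velocity is finite, because $c=\infty$ forces $V=0$. This completes the proof.

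We turn to the saturation level. We consider a cold gas and a weak, broad beam,
\begin{equation}
F(u)=\eta\,\varphi(\eta u)+\eta^2\psi(\eta u),\qquad\eta=1/\omega_p\to0,
\label{family}
\end{equation}
at fixed $\nu$. The functions $\varphi$ and $\psi$ are smooth and of compact support, with $\varphi\ge0$, $\int\varphi=1$ and $\int\psi=0$. The pumped fraction is of order $\eta$. We put $\sigma=\eta c$, and assume that
\[
\Lambda(\sigma)=1-\int\frac{\varphi(v)\,dv}{(\sigma-v)^2}
\]
has a zero $s$ above the support of $\varphi$. Then $\Lambda'(s)>0$, and the inverse Landau rate is $\gamma=\pi\psi'(s)/\Lambda'(s)$. In this limit $\omega_p$ is the only large frequency. The ratios between $\gamma$, $\nu$, the recoil frequency $\omega_R=\hbar k^2/2M$, and the bounce frequency $\omega_b=k\sqrt{A/M}$ in a wave of amplitude $A$ are all arbitrary.

For $V=A\cos x$, let $f$ be the square integrable solution of
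\begin{equation}
(\nu+\mathcal L)f=-A\sin x .
\label{unit}
\end{equation}
It is the response $f^{(1)}+r$ of a distribution with unit slope. Equation~(\ref{unit}) is the stationary form, with relaxation, of the hierarchy of Ref.~\cite{brodin}. We define the gain factor
\begin{equation}
\Gamma(A,\nu)=\frac{2}{\pi A}\int\mathrm{Im}f_1\,dp=\frac{2\nu}{\pi A^2}\|f\|^2,
\label{Gamma}
\end{equation}
where the second form follows on multiplying Eq.~(\ref{unit}) by $f$ and integrating. Since $\Theta$ is bounded and linear in $A$, the factor $\Gamma$ is analytic for real $A$. It is even, and $\Gamma(0,\nu)=1$. The saturation law is
\begin{equation}
\gamma\,\Gamma(A,\nu)=\nu .
\label{law}
\end{equation}

Its precise meaning is our second result. \emph{If $\gamma\Gamma-\nu$ changes sign at $A_*>0$, then for all small $\eta$ the complete system has a travelling wave, with $|V-A_*\cos x|_1\to0$ and $\sigma\to s$. Conversely, consider any nonzero travelling waves with $|V|_1$ bounded and $\sigma\to s$ as $\eta\to0$. Up to a translation they have the form $A\cos x+O(\eta)$, and every limit point of $A$ solves Eq.~(\ref{law}).}

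For the proof we translate the wave so that $V=A\cos x+U$, where $A\ge0$ and $U$ contains the harmonics $|m|\ge2$. We keep $|V|_1$ bounded and $\sigma$ near $s$, and denote by $C$ constants independent of $\eta$ and $m$. By Eq.~(\ref{f1}), $m^2(1-\epsilon_m)$ is the average over $|a|\le m/2$ of
\[
\int\frac{\varphi'(v)+\eta\psi'(v)}{v-\sigma-\eta(a+i\nu/m)}\,dv .
\]
This Cauchy integral is bounded, and continuous up to the real axis. Hence $\epsilon_m\to1-[1-\Lambda(\sigma)]/m^2$ uniformly in $m$, and $|\epsilon_m|\ge1/2$ for $m\ge2$. For $m=1$, the Plemelj formula gives
\begin{align}
\mathrm{Re}\,\epsilon_1&=\Lambda(\sigma)+O(\eta),\nonumber\\
\mathrm{Im}\,\epsilon_1&=\eta\,[\nu\Lambda'(\sigma)-\pi\psi'(\sigma)+o(1)].
\label{eps1}
\end{align}

To bound $N_m$ we split $f^{(1)}$ into three parts. Let $2\theta_0$ be a positive lower bound for the distance from $\sigma$ to the support of $\varphi$. The first part is due to $\varphi$ and has $|m|\le\theta_0/\eta$. It is supported on a set of length $O(1/\eta)$ where $|p|\ge\theta_0/\eta$, and there $|\partial_pf^{(1)}_m|\le C\eta^4|V_m|$. To this part we apply the inequality $\|\Theta g\|\le|V|_1\|\partial_pg\|$. The second part is due to $\varphi$ and has $|m|>\theta_0/\eta$. For it,
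\[
\|f^{(1)}_m\|\le C\eta|m|^{-1/2}|V_m|\le C\eta^{5/2}|mV_m| .
\]
The third part is due to $\psi$, and has $\|f^{(1)}_m\|\le C\eta^3|m|^{1/2}|V_m|$. Inserting the three parts in Eq.~(\ref{Nbound}), in this order, we find
\begin{equation}
\omega_p^2|N_m|\le\frac{C|V|_1}{|m|^{1/2}}\left(\eta^{3/2}|V|_1+\eta^{1/2}|U|_1+\eta|V|_1\right).
\label{three}
\end{equation}
The equations $U_m=\omega_p^2N_m/m^2\epsilon_m$ then imply $|U|_1\le C\eta A^2$ for small $\eta$. In particular, $A>0$ for a nonzero wave.

The remaining equation is $\mathcal E\equiv\epsilon_1-2\omega_p^2N_1/A=0$. When $|U|_1\le C\eta A^2$, the first two parts contribute $O(\eta^{3/2})$ to its nonlinear term. By dominated convergence, the third part equals
\[
\eta^3\left[\psi'(\sigma)(\nu+p\,\partial_x)^{-1}(-A\sin x)+o(1)A\right]
\]
in norm. The operator $\Theta$ differs from that of Eq.~(\ref{unit}) by $O(\eta A^2)$. This part therefore contributes $-\eta[\pi\psi'(\sigma)(\Gamma-1)+o(1)]$ to $\mathrm{Im}\,\mathcal E$. Together with Eq.~(\ref{eps1}) this gives, uniformly,
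\begin{align}
\mathrm{Re}\,\mathcal E&=\Lambda(\sigma)+O(\eta),\nonumber\\
\mathrm{Im}\,\mathcal E&=\eta\,[\nu\Lambda'(\sigma)-\pi\psi'(\sigma)\Gamma(A,\nu)+o(1)],
\label{E}
\end{align}
which proves the converse statement.

For existence, take a small rectangle around $(A_*,s)$, so narrow in $\sigma$ that $\mathrm{Im}\,\mathcal E$ has opposite signs on the two sides of constant $A$. For small $\eta$, $\mathrm{Re}\,\mathcal E$ has opposite signs on the other two sides. Consider the map
\[
(A,\sigma,U_m)\mapsto\left(A\mp\frac{\mathrm{Im}\,\mathcal E}{\eta},\;\sigma-\mathrm{Re}\,\mathcal E,\;\frac{\omega_p^2N_m}{m^2\epsilon_m}\right),
\]
with the sign chosen to move $A$ inwards on the sides, and with the first two entries projected back on the rectangle. By Eq.~(\ref{three}) it preserves a ball $|U|_1\le C\eta$. It is continuous and compact, since its last entry is $O(|m|^{-5/2})$. Schauder's theorem gives a fixed point. The signs exclude the sides of the rectangle, so $\mathcal E=0$ there. The rectangle can be taken arbitrarily small, which ends the proof.

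It remains to find $\Gamma$. We put $\int f_me^{ipy}dp=i\pi A\,w_m(y)$ and $b(y)=A\sin(y/2)$. Equation~(\ref{unit}) becomes the real system
\begin{equation}
(\nu+m\partial_y)w_m+b\,(w_{m+1}-w_{m-1})=(\delta_{m,1}-\delta_{m,-1})\,\delta(y),
\label{chain}
\end{equation}
and $\Gamma$ is the value at $y=0$ of the continuous function $w_1-w_{-1}$. The positive and negative harmonics propagate in opposite directions in $y$. They are coupled only through $w_0$, which describes the hole burnt in the mean velocity distribution.

Consider the positive harmonics alone, with $w_0$ removed and a source $\mathsf s(y)$ in the equation for $m=1$. They satisfy
\begin{equation}
\frac12\,\partial_y\sum_{m\ge1}mw_m^2+\nu\sum_{m\ge1}w_m^2=w_1\mathsf s .
\label{flux}
\end{equation}
The response $w_1=T\mathsf s$ is thus a bounded operator, with $\langle\mathsf s,T\mathsf s\rangle\ge0$ in the scalar product $\int dy$. For an impulse at $y'$, the solution that vanishes for $y<y'$ is square integrable by Eq.~(\ref{flux}), and so it is the required one. It jumps to $w_1=1$ at $y'$, whatever the amplitude, and afterwards all $|w_m|\le1$. The symmetrized kernel $K(y,y')=T(y,y')+T(y',y)$ is therefore continuous and positive semidefinite, with
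\begin{equation}
0\le1-K(y,y')\le\Big|\int_{y'}^{y}(\nu+|b|)\,dy''\Big|.
\label{Kbound}
\end{equation}

The negative harmonics obey the transposed system. Restoring $w_0$, we have $w_1=T(\delta+bw_0)$ and $w_{-1}=-T^t(\delta+bw_0)$. The equation for $m=0$ becomes $\nu w_0+bK(\delta+bw_0)=0$. This is the Euler equation of the strictly convex functional below, whose value at $h=w_0$ is $[K(\delta+bw_0)](0)=\Gamma$. We obtain the minimum principle
\begin{equation}
\Gamma=\min_{h\in L^2}\Big\{\langle\delta+bh,K(\delta+bh)\rangle+\nu\langle h,h\rangle\Big\}.
\label{min}
\end{equation}
The trial function $h=0$ gives $K(0,0)=1$. It is not the minimizer for $A>0$, because $b(y)K(y,0)$ does not vanish identically. Hence
\begin{equation}
0<\Gamma(A,\nu)<1\qquad\text{for all }A>0,\ \nu>0.
\label{less}
\end{equation}
For large $A$ we choose $bh=-1/\ell$ on $[\ell,2\ell]$, with $\ell\le1$, and $h=0$ elsewhere. Then $\delta+bh$ has zero integral, and Eq.~(\ref{Kbound}) gives
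\[
\Gamma\le8\ell(\nu+A\ell)+\frac{\pi^2\nu}{A^2\ell^3}.
\]
With $\ell=A^{-3/5}$, this shows that $\Gamma\to0$ as $A\to\infty$.

We thus reach our third result. \emph{Equation~(\ref{law}) has a positive root if and only if $\gamma>\nu$.} By analyticity, at least one root is then a change of sign, and gives an exact wave. The multi-phonon resonances that open at finite amplitude can never sustain emission below the linear threshold.

For small $A$ we have $K\to e^{-\nu|y-y'|}$. The minimum in Eq.~(\ref{min}) is then $1-\nu^{-1}\int b^2e^{-2\nu|y|}dy$ to leading order, or
\begin{equation}
\Gamma=1-\frac{A^2}{2\nu^2(1+4\nu^2)}+O(A^4).
\label{small}
\end{equation}
Away from $A=0$, the factor $\Gamma$ is bounded away from $1$. The root is therefore unique just above threshold, and in physical units it is
\begin{equation}
\omega_b^4\simeq8\nu^2(\nu^2+\omega_R^2)(1-\nu/\gamma).
\end{equation}
For $\omega_R=0$ this is the classical level of Ref.~\cite{bbp}.

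We now evaluate $\Gamma$ at every amplitude $A>0$. We need the following standard facts \cite{magnus,marchenko} on the Mathieu equation
\[
-\tfrac12\chi''+A\cos x\,\chi=\lambda\chi,\qquad\chi(x+2\pi)=e^{2\pi iP}\chi(x).
\]
The discriminant $\Delta(\lambda)=\cos2\pi P$ is entire, of order $1/2$, with real zeros. All gaps are open. The zeros of $\Delta'$ are simple, and consist of one point $\lambda_j$ in each gap, $j\ge1$. The quasi-momentum $P(\lambda)$ maps the upper half plane conformally onto the first quadrant, cut by vertical slits of bounded height at $\mathrm{Re}\,P=j/2$. The bands go to the real axis, the gaps to the slits, and the energies below the spectrum to the imaginary axis. Finally, $P'(\lambda)=-i\int d\mathcal N(E)/(E-\lambda)$, where $d\mathcal N$ is the density of states \cite{thouless}.

The last formula shows that $\mathrm{Re}\,P'>0$. Along the line $\mathrm{Im}\,\lambda=\nu/2$, the real part of $P$ thus increases from $0$ to $\infty$. For each $j\ge1$ there is exactly one point $z_j$ with
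\begin{equation}
\mathrm{Im}\,z_j=\nu/2,\qquad\mathrm{Re}\,P(z_j)=j/2 .
\label{zj}
\end{equation}
The second condition is the Bragg condition for the exchange of $j$ phonons. Let $\chi_j$ be the Floquet solution at $z_j$, and $v_j=1/P'(z_j)$ its complex group velocity, so that $\mathrm{Re}\,v_j>0$. With the bilinear product $(g,h)=\int_0^{2\pi}g(-x)h(x)\,dx$, our fourth result is
\begin{equation}
\Gamma(A,\nu)=\sum_{j=1}^\infty\frac{2|S_j|^2}{\mathrm{Re}\,v_j},\qquad
S_j=\frac{(\chi_j,\sin x\,\bar\chi_j)}{(\chi_j,\chi_j)}.
\label{sum}
\end{equation}
Every partial sum is a lower bound for the gain.

To derive it, we solve Eq.~(\ref{unit}) in the eigenbasis of $H_q$ and use the second form of Eq.~(\ref{Gamma}). This gives an expression of Kubo type,
\begin{equation}
\Gamma=\frac2\pi\int_0^1\!dq\sum_{\mu,\mu'}\frac{\nu\,|\langle\mu|\sin x|\mu'\rangle|^2}{\nu^2+(E_\mu-E_{\mu'})^2}
=\frac4\pi\int_0^\infty\! J\,dP .
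\label{kubo}
\end{equation}
In the last form we have unfolded the bands, and
\[
J=\frac{\nu\,(\chi,\sin x\,[\nu^2+(H_P-\lambda)^2]^{-1}\sin x\,\chi)}{(\chi,\chi)} .
\]
This function continues to $\mathrm{Im}\,\lambda>0$. Indeed, $H_P$ is symmetric for the bilinear product, and $(\chi,\chi)$ vanishes only where $\lambda$ is a multiple eigenvalue, that is, at the $\lambda_j$. There its simple zero is cancelled by that of $P'$ in $J\,dP$. On the slits and on the imaginary axis, $J$ is real and $dP$ is imaginary. These parts of the boundary do not contribute to $\mathrm{Re}\int J\,dP$.

We close the contour by going vertically from $P=l/2+1/4$ to height $l$, and then horizontally to the imaginary axis, with $l$ a large integer. On this path each free energy $(P+m)^2/2$, $m\ne0$, differs from $P^2/2$ by at least $|P|/4$. Since the potential is bounded, $\lambda$ is an isolated eigenvalue with a uniformly bounded projector. On the complementary subspace, $(H_P-\lambda\pm i\nu)^{-1}=O(1/|P|)$. By parity $(\chi,\sin x\,\chi)=0$, so $\sin x\,\chi$ lies in that subspace. Hence $J=O(|P|^{-2})$, and the path does not contribute as $l\to\infty$.

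The poles of $J$ require $\Delta(\lambda\pm i\nu)=\Delta(\lambda)$. The product over the real zeros of $\Delta$ shows that $|\Delta(E+it)|$ increases strictly with $|t|$. In the closed upper half plane this leaves only $\mathrm{Im}\,\lambda=\nu/2$ with $\Delta(\lambda)$ real. These are the points $z_j$. There $H_P$ has the second eigenvalue $\bar z_j=z_j-i\nu$, with eigenfunction $\bar\chi_j$. Near the pole this eigenvalue is $\overline{\lambda(j-\bar P)}$. Its difference $X$ from $\lambda(P)$ therefore has $dX/dP=-2\,\mathrm{Re}\,v_j$. Using
\[
\frac{\nu}{\nu^2+X^2}\simeq\frac{i/2}{X+i\nu},
\]
we find the residue $-i|S_j|^2/(4\,\mathrm{Re}\,v_j)$. The residue theorem then gives Eq.~(\ref{sum}).

The result simplifies for slow relaxation. By Eq.~(\ref{kubo}) and the commutator $[H,p]=-iA\sin x$, the ratio $\Gamma/\nu$ increases, as $\nu\to0$, to
\begin{equation}
\frac{4}{\pi A^2}\int_0^\infty\left(\langle p^2\rangle-\langle p\rangle^2\right)dP ,
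\label{var}
\end{equation}
where the averages are taken in the Bloch state. The same contour applies. The variance is real on the slits and on the imaginary axis, and the resolvent estimate makes it $O(|P|^{-2})$ on the closing path. The form $\langle p^2\rangle dP$ has no poles. Since $\langle p\rangle=d\lambda/dP$, the other term is $-d\lambda/P'(\lambda)$, with a simple pole at each $\lambda_j$ on the boundary. In the gap $P=j/2+i\kappa(\lambda)$, where $|\Delta|=\cosh2\pi\kappa$, and $\kappa$ is maximal at $\lambda_j$. Each half residue adds $\pi/|\kappa''(\lambda_j)|$ to the integral. Expressing $\kappa''$ through $\Delta$, we find that Eq.~(\ref{law}) takes the limiting form
\begin{equation}
A^2=8\pi\gamma\sum_{j=1}^\infty\frac{\sqrt{\Delta(\lambda_j)^2-1}}{|\Delta''(\lambda_j)|}.
\label{gaps}
\end{equation}
The relaxation rate has dropped out, because it both damps the wave and restores the inversion. At any finite $\nu$, a root of Eq.~(\ref{law}) makes the left side of Eq.~(\ref{gaps}) smaller than the right side.

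Three comparisons illustrate these formulas. They are not used in the proofs. First, to order $A^2$ only $j=1,2$ contribute to Eq.~(\ref{sum}). The second term is $2A^2/(1+\nu^2)^2$, and the two together reproduce Eq.~(\ref{small}). Second, for $A,\nu\ll1$ we may keep two plane waves. Then $|S_1|=1/2$ and $v_1=\sqrt{\nu^2+A^2}/2\nu$, so that $\Gamma=(1+A^2/\nu^2)^{-1/2}$. This is the familiar saturation of an inhomogeneously broadened optical laser, and in physical units it gives $A=\hbar\sqrt{\gamma^2-\nu^2}$. Third, for $A\gg1$, replacing the Bloch averages in Eq.~(\ref{var}) by orbit averages gives $\Gamma\propto\nu/\omega_b$, which is the trapping law of Refs.~\cite{galperin,bb}. Equation~(\ref{gaps}) thus describes the crossover from a phonon intensity proportional to $\gamma^2$ to one proportional to $\gamma^4$.

Some questions remain open. We have not established the dynamical stability of the waves, or which mode is selected when several can grow. Nor have we shown that $\Gamma$ decreases at all $A$, so the root of Eq.~(\ref{law}) is known to be unique only near threshold. The absence of waves below threshold refers to the weak-beam limit, and to the bounded waves covered by our second result. The periodic boundary condition stands in for the Tonks-Dattner modes of a finite cloud \cite{kaiser}, and the single relaxation rate is phenomenological, as in Ref.~\cite{source}.

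To summarize, the pumped wave kinetic equation has continuous phonon laser solutions above the linear threshold, for arbitrary pump profiles and apart from isolated marginal cases. For a weak beam their amplitude obeys Eq.~(\ref{law}), with the exact gain given by Eq.~(\ref{min}) or Eq.~(\ref{sum}). This gain is always below its linear value, and it covers the whole range between two-level saturation and classical trapping. The same results hold for Langmuir waves in a quantum plasma with a source and a relaxation term, which obey the same equations.

\end{document}
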